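\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Sharp Wilson loop estimates in finite lattice gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study lattice gauge theories on $\Z^m$, $m\ge3$, at weak coupling, for an arbitrary finite structure group. We estimate Wilson loop expectations with constants that depend only on $m$ and with no condition on corners. For $m\ge4$ we show that the order of the error is optimal. We also prove a perimeter law with the correct leading constant for rectangles and chord-arc loops, and show that for non-abelian groups it can fail for other loops. The proofs rest on a convergent polymer expansion that does not require the group to be abelian.
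\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
At weak coupling, a lattice gauge field with finite structure group is flat apart from a dilute gas of defects, called vortices. The smallest vortices surround a single edge, and those that surround edges of a loop determine its Wilson loop expectation to leading order. Chatterjee~\cite{Cha} proved this for $\Z_2$. Forsstr\"om, Lenells and Viklund~\cite[Theorem~1.1]{FLV} proved that for $\Z_n$ on $\Z^4$ and large $\beta$, a loop $\gamma$ with $\ell$ edges, of which $\ell_c$ are corner edges, satisfies
\begin{equation}\label{eq:FLV}
\bigl|\langle W_\gamma\rangle_\beta-e^{-\ell(1-\theta)}\bigr|\le K'\bigl[\sqrt{\ell_c/\ell}+\lambda^2\bigr]^{K''},\qquad \lambda=e^{-\beta(1-\cos(2\pi/n))}.
\end{equation}
Here $\theta$ is defined in~\eqref{eq:theta} below, and $K'$ and $K''<1$ depend on $n$. We show that the right-hand side can be replaced by an absolute constant times $\lambda^8$, that this is optimal, and that the analogous bound holds for every finite group. We then ask when the estimate remains true for $\log\langle W_\gamma\rangle_\beta$, which is what matters for long loops at fixed $\beta$.

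\subsection{Lattice gauge theories with finite structure group}
Fix $m\ge3$ and let $s=2(m-1)$ be the number of plaquettes that contain a given edge of $\Z^m$. Let $G$ be a finite group, let $\rho$ be an irreducible unitary representation of $G$, and put $\chi=\tr\rho$. Throughout, $\tr$ is the \emph{normalized} trace, so $\chi(1)=1$. Let $\phi\colon G\to[0,\infty)$ be a class function with $\phi(1)=1$ and $\phi(g^{-1})=\phi(g)$. The main example is the Wilson action, for which $\rho$ is faithful and
\begin{equation}\label{eq:wilson}
\phi(g)=e^{-2\beta(1-\Re\chi(g))}.
\end{equation}
For $G=\Z_n$ this is the normalization of~\cite{FLV}.

A \emph{field} $\sigma$ assigns an element $\sigma_{xy}=\sigma_{yx}^{-1}$ of $G$ to each oriented edge $xy$. Its \emph{holonomy} along a path is the ordered product of these elements. For each plaquette $p$, let $\sigma_p$ be the holonomy around $p$, with a fixed starting point and direction. Let $\E_N$ denote expectation for the probability measure on fields in $B_N=[-N,N]^m$ that is proportional to $\prod_p\phi(\sigma_p)$, the product being over unoriented plaquettes.

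A \emph{generalized loop} $\gamma$ is a finite family of closed paths $\gamma_a$ that together use no edge twice, in either direction. Its length $\ell$ is the total number of edges. We put
\[
W_\gamma=\prod_a\chi(\sigma_{\gamma_a}),\qquad \langle W_\gamma\rangle=\lim_{N\to\infty}\E_N[W_\gamma],
\]
where $\sigma_{\gamma_a}$ is the holonomy along $\gamma_a$. The two parameters in our results are
\begin{equation}\label{eq:theta}
\eps=\sum_{g\ne1}\phi(g),\qquad \theta=\frac{\sum_g\chi(g)\phi(g)^s}{\sum_g\phi(g)^s}.
\end{equation}
Note that $\theta$ is real. Weak coupling means that $\eps$ is small.

\subsection{Main results}

\begin{theorem}\label{thm:main}
There are constants $\eps_0>0$ and $C$, depending only on $m$, such that the following holds for all $G,\rho,\phi$ with $\eps\le\eps_0$. For every generalized loop $\gamma$, the limit $\langle W_\gamma\rangle$ exists and
\begin{equation}\label{eq:main}
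\bigl|\theta^{-\ell}\langle W_\gamma\rangle-1\bigr|\le\exp\bigl(C\eps^{s-2}\ell(1-\theta)\bigr)-1.
\end{equation}
In particular,
\begin{equation}\label{eq:additive}
\bigl|\langle W_\gamma\rangle-e^{-\ell(1-\theta)}\bigr|\le C\eps^{s-2}.
\end{equation}
\end{theorem}

For very long loops, \eqref{eq:main} bounds $|\langle W_\gamma\rangle|$ only from above. The next theorem gives the matching lower bound. Let $A\ge1$, and write $|x-y|$ for the $\ell^\infty$ distance. A self-avoiding closed path $\gamma$ is \emph{$A$-regular} if
\begin{enumerate}[label=(\roman*)]
\item every cube of side $R\ge1$ contains at most $AR$ vertices of $\gamma$, and
\item $|x-y|\le A(|x-x'|+|y-y'|)$ whenever $\gamma$ visits the vertices $x,y,x',y'$ in this cyclic order.
\end{enumerate}
Every rectangle is $8$-regular, whatever its aspect ratio, because the segments $[x,x']$ and $[y,y']$ in (ii) intersect. A chord-arc loop, in which any two vertices $x,y$ are joined by an arc of length at most $A|x-y|$, is $3A$-regular.

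\begin{theorem}\label{thm:perimeter}
Suppose that either $\rho$ is one-dimensional and $\gamma$ is any generalized loop, or $\rho$ is arbitrary and $\gamma$ is $A$-regular. There are constants $\eps_0>0$ and $C$, depending only on $m$ and, in the second case, on $A$, such that if $\eps\le\eps_0$, then
\[
\langle W_\gamma\rangle=\exp\bigl(-(1+\delta)\,\ell(1-\theta)\bigr)\qquad\text{for some $\delta\in\mathbb C$ with }|\delta|\le C\eps^{s-2}.
\]
If $G$ is abelian or $\gamma$ is a rectangle, then $\delta$ can be taken real.
\end{theorem}

One would like Theorem~\ref{thm:perimeter} to hold for all groups and all loops. Part (b) below shows that it does not. Part (a) shows that the power $\eps^{s-2}$ cannot be improved. Define $\theta'$ as in~\eqref{eq:theta}, with the exponent $2s-2$ in place of $s$.

\begin{theorem}\label{thm:sharp}
Let $m\ge4$ and let $\rho$ be faithful.
\begin{enumerate}[label=\textnormal{(\alph*)}]
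\item Let $0<\eps\le\eps_0(m)$, and let $\gamma$ be a smallest square with $\ell(1-\theta)\ge1$. Then, with an implied constant depending only on $m$,
\[
\langle W_\gamma\rangle-e^{-\ell(1-\theta)}=-\frac{3s}{e}\cdot\frac{1-\theta'}{1-\theta}+O(\eps^{s-1}).
\]
\item Let $G$ be the quaternion group of order $8$, with its two-dimensional representation and the Wilson action. For every large $\beta$ there is a self-avoiding loop with $\langle W_\gamma\rangle<0$. For some arbitrarily large $\beta$ there is one with $\langle W_\gamma\rangle=0$.
\end{enumerate}
\end{theorem}

For a fixed group with the Wilson action, $(1-\theta')/(1-\theta)$ is of exact order $\eps^{s-2}$ as $\beta\to\infty$. In the setting of~\eqref{eq:FLV} we obtain the following.

\begin{corollary}\label{cor:Zn}
Let $m=4$ and $G=\Z_n$, with the Wilson action. There is an absolute constant $C$ such that for all $n\ge2$, all $\beta\ge0$ and all generalized loops,
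\[
\bigl|\langle W_\gamma\rangle-e^{-\ell(1-\theta)}\bigr|\le C\lambda^8.
\]
If $\beta\ge Cn^2$, then $|\log\langle W_\gamma\rangle+\ell(1-\theta)|\le C\lambda^8\ell(1-\theta)$ for all generalized loops, and some square satisfies $\bigl|\langle W_\gamma\rangle-e^{-\ell(1-\theta)}+18\lambda^8/e\bigr|\le C\lambda^{10}$.
\end{corollary}

\begin{remark}
The hypotheses of~\cite{FLV} require $\beta$ to be at least of order $n^2\log n$. By the corollary, as $\beta\to\infty$ the approximation becomes exact uniformly in $\gamma$ if $\beta/n^2\to\infty$, and it does not if $\beta/n^2$ is a large fixed number. Our constant $\eps_0$ is very small, and we prove nothing about couplings near a phase transition.
\end{remark}

\subsection{Outline of the proof}
When $G$ is not abelian, distant vortices interact if they are linked, and this interaction is not pairwise. We therefore group the non-flat plaquettes into \emph{polymers}, and declare two polymers compatible if their distance is large compared with the size of the \emph{smaller} one. This condition is pairwise. It also lets us enclose the smallest polymer in a box that avoids all the others, so the weights factorize. The resulting expansion converges.

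The Wilson loop does not factorize over polymers. We expand it instead by M\"obius inversion in complex plaquette variables, after dividing by a factor that removes all first-order terms and tends to $\theta^\ell$. An operator inequality bounds each remaining term by a product over polymers, each of which has at least $2s-2$ plaquettes. This gives Theorem~\ref{thm:main}. For regular loops, Schur's lemma yields a second, scalar, polymer expansion, which gives Theorem~\ref{thm:perimeter}.

\subsection{Relation to other work}
For general finite groups, the best previous estimate we know of is due to Cao~\cite{Cao}. It concerns self-avoiding loops in $\Z^4$, assumes a non-degeneracy condition on $\rho$, and has an additive error $(\max_{g\ne1}\phi(g))^c$, up to a constant, with $c\le1/22$. The exponent in~\eqref{eq:additive} is $4$.

Low-temperature cluster expansions for abelian groups are classical~\cite{Sei}. For $G=\Z_2$, Forsstr\"om and Viklund~\cite{FV} expanded $\log\langle W_\gamma\rangle$ to second order, and their result contains our estimates for that group. They expect the method to extend to other finite groups; see also~\cite{For2}. For abelian groups, our contribution is the uniformity in the group.

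For non-abelian groups, Szlach\'anyi and Vecserny\'es~\cite{SV} identified the role of knotted vortices and announced a cluster expansion. Adhikari and Cao~\cite{AC}, who proved decay of correlations by other means, report that they could not reconstruct that proof and describe such an expansion as missing. Proposition~\ref{prop:expansion} supplies one. We know of no earlier complete proof of the perimeter law for all finite groups.

Splitting fields along boxes, as in Lemma~\ref{lem:split}, goes back to~\cite{SV,Cao}. Our polymers are a variant of the multiscale contours of Fr\"ohlich and Spencer~\cite{FS}, in the form of finest partitions used for long-range Ising models in~\cite{ABMRW}. Lemma~\ref{lem:operator} is in the spirit of Buchholz's proof of the non-commutative Khintchine inequality~\cite{Buc}. Versions of Lemma~\ref{lem:small} appear in~\cite{Cha,Cao,For1}.

\subsection{Organization of the paper}
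Section~\ref{sec:prelim} fixes notation and recalls two standard tools. Section~\ref{sec:vortices} treats the geometry and the weights of vortices. Section~\ref{sec:polymers} contains the polymer expansion and the infinite volume limit. The main results are proved in Section~\ref{sec:wilson}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standing assumptions}
We assume $0<\eps\le\eps_0\le1$; the case $\eps=0$ is trivial. Constants $C$ may change from line to line and depend only on $m$ unless otherwise stated. Cells and boxes are closed subsets of $\mathbb R^m$, and distances are $\ell^\infty$ distances. Sets of plaquettes are finite, and $B(P)$ is the smallest box that contains $P$. The \emph{star} $\hat\partial e$ is the set of the $s$ plaquettes that contain the edge $e$.

Define
\[
|g|^2=\tr\bigl[(\rho(g)-I)^*(\rho(g)-I)\bigr]=2-2\Re\chi(g),\qquad \|\sigma\|=\sum_e|\sigma_e|,\qquad \kappa=\eps^{-s}\sum_g|g|^2\phi(g)^s,
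\]
with $e$ ranging over unoriented edges. The function $|g|$ is subadditive and invariant under conjugation and inversion. We have
\begin{equation}\label{eq:kappa}
\kappa\le4,\qquad \eps^s\kappa/4\le1-\theta\le\eps^s\kappa/2.
\end{equation}

Gauge transformations act by $\sigma^v_{xy}=v_x\sigma_{xy}v_y^{-1}$, and constant ones are called \emph{conjugations}. All measures on fields will be supported on finitely many fields, and we call such a measure \emph{invariant} if it is invariant under conjugations. We write $\one$ for the trivial field. By Schur's lemma, the average of $\rho(cgc^{-1})$ over $c\in G$ is $\chi(g)I$.

Let $P(\sigma)=\{p:\sigma_p\ne1\}$; the other plaquettes are \emph{flat}. Put $w(\sigma)=\prod_{p\in P(\sigma)}\phi(\sigma_p)/\eps$. Let $M_P$ be the measure on fields in $B_N$ that gives mass $|G|^{1-(2N+1)^m}w(\sigma)$ to each $\sigma$ with $P(\sigma)=P$, and let $\Phi_N(P)$ be its total mass. For a gauge invariant function $F$ and any spanning tree $T$ of $B_N$, gauge fixing gives
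\begin{equation}\label{eq:tree}
\int F\,dM_P=\sum_{\sigma:\ \sigma|_T=1,\ P(\sigma)=P}F(\sigma)w(\sigma).
\end{equation}
In particular $\Phi_N(\emptyset)=1$. We also use the \emph{Bianchi identity}: if $p$ is a face of a $3$-cell, then $\sigma_p$ is a product of conjugates of $\sigma_q^{\pm1}$, one for each of the other five faces $q$.

\subsection{M\"obius inversion}
Let $z=(z_p)$ be a finitely supported family of complex numbers indexed by plaquettes. Write $z^P=\prod_{p\in P}z_p$, let $z_S$ be the restriction of $z$ to $S$, extended by zero, and let $\eps_S$ equal $\eps$ on $S$ and zero elsewhere. Let $\D_r(Q)$ be the set of $z$ supported in $Q$ with all $|z_p|\le r$. For a function $f$ of $z$, put
\[
\Delta_Qf(z)=\sum_{S\subset Q}(-1)^{|Q\setminus S|}f(z_S),\qquad\text{so that}\qquad f(z)=\sum_{Q}\Delta_Qf(z).
\]
We abbreviate $\Delta_Qf(\eps_Q)$ to $\Delta_Qf(\eps)$. If $f$, restricted to $\D_r(Q)$, does not depend on one of the variables, then $\Delta_Qf=0$. Moreover, $\Delta_Qf(z)$ vanishes when $z_p=0$ for some $p\in Q$. Let $f$ be holomorphic with values in a finite-dimensional space with a seminorm $\mathcal N$. Schwarz's lemma in each variable then gives
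\begin{equation}\label{eq:schwarz}
\mathcal N(\Delta_Qf(z))\le\sup_{\D_r(Q)}\mathcal N(f)\,\prod_{p\in Q}\frac{2|z_p|}{r},\qquad z\in\D_r(Q).
\end{equation}

\subsection{The Koteck\'y--Preiss criterion}

\begin{lemma}[\cite{KP}; see {\cite[Theorem~5.4]{FrV}}]\label{lem:KP}
Let a finite set carry a symmetric and reflexive relation $\nsim$, called incompatibility, as well as complex weights $\zeta$ and a positive function $a$. Suppose that $\sum_{K'\nsim K}|\zeta(K')|e^{a(K')}\le a(K)$ for every $K$. Then the sum of $\prod_{K\in\mathcal K}\zeta(K)$ over all pairwise compatible families $\mathcal K$ equals $e^L$, where $L$ is an absolutely convergent power series in the weights without constant term, and $|L|\le\sum_K|\zeta(K)|e^{a(K)}$.
\end{lemma}

\section{Vortices}\label{sec:vortices}

\subsection{Small vortices}
Call a set of plaquettes in $\Z^m$ \emph{closed} if no $3$-cell has exactly one face in it. By the Bianchi identity, $P(\sigma)$ is closed whenever it avoids the boundary of $B_N$. A \emph{dimer} is a symmetric difference $\hat\partial e\,\triangle\,\hat\partial e'$, where $e$ and $e'$ are distinct sides of a plaquette. Two stars share at most one plaquette. Hence a dimer has $2s-2$ elements, contains no star, and determines the pair $\{e,e'\}$.

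\begin{lemma}\label{lem:small}
A non-empty closed set is either a star or has at least $2s-2$ elements. If $m\ge4$, then every closed set with exactly $2s-2$ elements is a dimer.
\end{lemma}

\begin{proof}
Pass to the dual lattice and put $k=m-2$. We obtain a set $X$ of $k$-cells such that no $(k-1)$-cell is a facet of exactly one of them. Write $\partial c$ for the set of facets of a cell $c$. We must show that $X=\partial c$ for some $(k+1)$-cell $c$ or $|X|\ge4k+2$, and that for $k\ge2$ equality forces $X=\partial c\,\triangle\,\partial c'$, where $c$ and $c'$ share a facet. We use induction on $k$, in lattices of all dimensions.

For $k=1$, $X$ is a graph without leaves, so it contains a cycle. This cycle is a unit square or has at least six edges. If $X$ strictly contains a square, it has a further vertex and hence two further edges.

Let $k\ge2$. Slicing $X$ with a hyperplane $x_i\in\Z+1/2$ gives a set of $(k-1)$-cells with the same property. Suppose first that every non-empty slice is the boundary of a $k$-cell. Then each cell of $X$ is one of the $2k$ facets of some $(k+1)$-cell $c$ that cross such a hyperplane, and all of these facets belong to $X$. A second hyperplane through the center of $c$ cuts $2k-2\ge2$ of them. Distinct cells share at most one facet, so this second slice of $X$ is the slice of $\partial c$. Hence $\partial c\subset X$. Thus $X$ is a union of cell boundaries, and if there is more than one, then $|X|\ge4k+3$.

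Otherwise some slice $Y$, say at $x_1=1/2$, has $|Y|\ge4k-2>2k$. Each facet in $\{1\}\times Y$ belongs to a cell of $X$ lying in $\{x_1\ge1\}$. A cell has only $2k$ facets, so there are at least two such cells. The same holds in $\{x_1\le0\}$, and so $|X|\ge4k+2$.

In case of equality, $|Y|=4k-2$ and there are exactly two cells $a,a'$ in $\{x_1\ge1\}$. Then $\partial a\,\triangle\,\partial a'\subset\{1\}\times Y$. By counting, these two sets are equal, and $a,a'$ share a facet and lie in $\{x_1=1\}$. The same argument applies on the other side. The cells there are translates of $a$ and $a'$, since any other $k$-cell has at most $2<2k-1$ facets in $\partial a\cup\partial a'$. So $X$ has the stated form.
\end{proof}

\subsection{Gauge fixing}
The next lemma is the source of the uniformity in $G$.

\begin{lemma}\label{lem:sweep}
Let $S$ be a set of at most $s-1$ plaquettes that avoids the boundary of $B_N$. There is a spanning tree $T$ of $B_N$ such that a field with $\sigma|_T=1$ is determined by $(\sigma_p)_{p\notin S}$.
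\end{lemma}

\begin{proof}
For $a\in\{\pm1\}^m$, call $a\cdot x$ the height of $x$. At each vertex, form a graph whose nodes are the edges descending from it, two of them being joined if they span a plaquette outside $S$. Suppose that all these graphs are connected. Let $T$ consist of one descending edge at each vertex but the lowest. By induction on the height, the variables $\sigma_p$, $p\notin S$, determine $\sigma$ on the descending edges of each vertex, one edge at a time.

It remains to find such an $a$. If there is none, then for every $a$ the set $S$ contains a set $S_a$ of $j(m-j)\ge m-1$ plaquettes with a common top vertex, corresponding to a cut into parts of sizes $j$ and $m-j$. A plaquette is determined by its top and bottom vertices, so $|S_a\cap S_{-a}|\le1$. Since $|S|\le2m-3$, it follows that $|S_a|=m-1$, that $S=S_a\cup S_{-a}$, and that $S_a\cap S_{-a}$ is a single plaquette $p$. Thus $S_a$ consists of $m-1$ plaquettes with a common edge. It determines all but one coordinate of $a$, so there are at least $2^{m-1}>2$ different sets $S_a$.

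Now fix $a$. The plaquettes of $S_a\setminus\{p\}$ descend from one side of $p$, and those of $S_{-a}\setminus\{p\}$ ascend from another side. No plaquette of the first kind shares an edge with one of the second kind. So $S_a$ and $S_{-a}$ are the only sets of $m-1$ plaquettes in $S$ with a common edge. This is a contradiction.
\end{proof}

Taking $S=\emptyset$ and using~\eqref{eq:tree}, we get
\begin{equation}\label{eq:Phi}
\Phi_N(P)\le\Bigl(\sum_{g\ne1}\phi(g)/\eps\Bigr)^{|P|}=1.
\end{equation}

\subsection{Splitting along a box}
Let $B\subset B_N$ be a box whose sides are all shorter than $2N$. Its \emph{frontier} is its boundary relative to $B_N$, and the cells of $B$ not contained in the frontier are \emph{inner}. If $B$ is degenerate, the frontier is $B$. Otherwise it is a union of facets, at least one from each opposite pair, and so it is an $(m-1)$-sphere or is contractible. In all cases it is connected and simply connected. A field \emph{lives in $B$} if it equals $1$ except on inner edges.

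Fix a vertex $o$ of the frontier. Let $\sigma$ live in $B$ and let $\tau$ be flat on $B$. For $x\in B$, let $u_x$ be the holonomy of $\tau$ along a path in $B$ from $o$ to $x$, and define
\begin{equation}\label{eq:star}
(\sigma*\tau)_{xy}=\begin{cases}u_x^{-1}\sigma_{xy}u_y&\text{if }xy\subset B,\\ \tau_{xy}&\text{otherwise.}\end{cases}
\end{equation}
This field is gauge equivalent to $\sigma$ on $B$ and agrees with $\tau$ except on inner edges. Hence $P(\sigma*\tau)=P(\sigma)\cup P(\tau)$ and $w(\sigma*\tau)=w(\sigma)w(\tau)$. Also, $\sigma*\one=\sigma$ and $\one*\tau=\tau$.

\begin{lemma}\label{lem:split}
Let $P$ and $P'$ be sets of plaquettes with $P\subset B$ and $\dist(P',B)\ge2$. There is an invariant measure $\nu$ on the fields living in $B$ that gives each gauge orbit the same mass as $M_P$. For every such $\nu$ and every gauge invariant $F$, the function $\tau\mapsto\int F(\sigma*\tau)\,d\nu(\sigma)$ is gauge invariant, and
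\begin{equation}\label{eq:split}
\int F\,dM_{P\cup P'}=\iint F(\sigma*\tau)\,d\nu(\sigma)\,dM_{P'}(\tau).
\end{equation}
\end{lemma}

\begin{proof}
Let $P(\omega)=P\cup P'$. A plaquette of the frontier is a face of a $3$-cell whose other faces are not contained in $B$ but lie within distance $1$ of it. These faces are flat, so $\omega$ is flat on the frontier. If $\omega=\sigma*\tau$, then on the frontier $u_x$ must be the holonomy of $\omega$ from $o$ to $x$, which is well defined. At the $i$ inner vertices $u_x$ can be chosen freely, and each choice determines exactly one pair $(\sigma,\tau)$.

So~\eqref{eq:split} holds for the measure $\nu$ that gives mass $|G|^{-i}w(\sigma)$ to each $\sigma$ living in $B$ with $P(\sigma)=P$. The case $P'=\emptyset$ shows that this measure has the required orbit masses.

If two fields living in $B$ are gauge equivalent, the gauge transformation is constant on the frontier. So they differ by a conjugation and a transformation supported on the inner vertices. The latter changes $\sigma*\tau$ by a gauge transformation, and the former can be absorbed by conjugating $\tau$. Thus $\int F(\sigma*\tau)\,dM_{P'}(\tau)$ depends only on the orbit of $\sigma$, which proves~\eqref{eq:split} for every $\nu$. Finally, $\sigma*\tau^v=((v_o^{-1}\sigma v_o)*\tau)^v$, which gives the gauge invariance.
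\end{proof}

\subsection{Reduced fields}
Let $P$ be a non-empty set of plaquettes in $\Z^m$, and take $N$ so large that $B(P)$ lies in the interior of $B_N$. Define $\nu_P$ by spreading the $M_P$-mass of each gauge orbit uniformly over those of its members that live in $B(P)$ and have the least $\|\sigma\|$. Put $\nu_\emptyset=\delta_\one$. By the proof of Lemma~\ref{lem:split}, the measure $\nu_P$ and its mass $\Phi(P)$ do not depend on $N$. The measures $\nu_P$ are invariant, and the map $P\mapsto\nu_P$ commutes with all symmetries of $\Z^m$.

The only inner edge of $B(\hat\partial e)$ is $e$. So $\nu_{\hat\partial e}$ gives mass $(\phi(g)/\eps)^s$ to the field that equals $g\ne1$ on $e$ and $1$ elsewhere.

If $\rho$ is faithful and $P=\hat\partial e\,\triangle\,\hat\partial e'$ is a dimer, then $\nu_P$ gives mass $(\phi(g)/\eps)^{2s-2}$ to the field that equals $g\ne1$ on both $e$ and $e'$, and $1$ elsewhere. Here the two edges either point in the same direction or point away from a common vertex. Indeed, in the first case they are the only inner edges. In the second case the inner edges are the $2m$ edges leaving that vertex. Flatness forces a common value $x$ on $e,e'$ and a common value $y$ on the others. Then $\|\sigma\|=2|x|+s|y|\ge2|y^{-1}x|+(s-2)|y|$, so the minimizers have $y=1$.

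\begin{lemma}\label{lem:moment}
If $D=\diam P$, then $\int\|\sigma\|^2\,d\nu_P\le CD^C\kappa$.
\end{lemma}

\begin{proof}
Let $P(\sigma)=P$, so that $|P|\ge s$ by Lemma~\ref{lem:small}. List $P$ as $p_1,p_2,\dots$ so that $t_j=|\sigma_{p_j}|$ is non-increasing.

In the axial gauge on $B(P)$, each edge variable is a product of conjugates of at most $mD$ plaquette variables or their inverses. The field is flat on the boundary of $B(P)$. We make it trivial there by a gauge transformation whose values are holonomies along boundary paths of length at most $mD$, and extend it by $1$. This gives a representative that lives in $B(P)$ and has norm at most $CD^{m+2}t_1$.

For $j<s$ the set $\{p_1,\dots,p_j\}$ is not closed, so some $3$-cell has exactly one face in it. The Bianchi identity gives $t_j\le5t_{j+1}$. Hence $t_1\le Ct_s$. Let $p$ be the plaquette among $p_1,\dots,p_s$ with the largest $\phi(\sigma_p)$, and let $S$ consist of the other $s-1$. Then
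\[
t_1^2\,w(\sigma)\le C|\sigma_p|^2\bigl(\phi(\sigma_p)/\eps\bigr)^s\prod_{q\in P\setminus(S\cup\{p\})}\phi(\sigma_q)/\eps .
\]
For fixed $p$ and $S$, the sum of the right-hand side over all fields in~\eqref{eq:tree} is at most $C\kappa$, by Lemma~\ref{lem:sweep}. There are at most $|P|^s\le CD^C$ choices of $p$ and $S$.
\end{proof}

\section{Polymers and the existence of \texorpdfstring{$\langle W_\gamma\rangle$}{the limit}}\label{sec:polymers}

\subsection{Definition}
Two non-empty sets of plaquettes $S,S'$ are \emph{compatible} if
\[
\dist(S,S')>6\min(|S|,|S'|)^3.
\]
A \emph{polymer} is a non-empty set that has no partition into two or more pairwise compatible parts. Connected sets, such as stars and dimers, are polymers.

Compatibility passes to non-empty subsets. Hence a polymer contained in a union of pairwise compatible sets lies in one of them. Among the partitions of a set $Q$ into pairwise compatible parts, take one with the most parts. These parts are polymers, and by the previous remark this is the only partition of $Q$ into pairwise compatible polymers. We call its parts the \emph{polymers of $Q$} and list them as $K_1,\dots,K_r$, in order of non-decreasing size.

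\begin{lemma}\label{lem:count}
Every polymer satisfies $\diam K\le|K|^3$. At most $C^k$ polymers of size $k$ contain a given plaquette. Consequently, there is $r_0=r_0(m)\in(0,1/2)$ such that for every plaquette $p$,
\begin{equation}\label{eq:r0}
\sum_{K:\ \dist(K,p)\le6|K|^3}(e\,r_0)^{|K|}\le1.
\end{equation}
\end{lemma}

\begin{proof}
Start with the partition of $K$ into singletons. As long as there are several parts, two of them are incompatible, and we merge them. If their sizes are $k_1\le k_2$, then $k_1^3+k_2^3+6k_1^3\le(k_1+k_2)^3$. The bound on the diameter follows by induction.

At each merger, join two closest plaquettes of the two parts by a link. Its length, measured between centers, is at most $7k_1^3$. The links form a spanning tree of $K$. By induction, the product of the numbers $k_1$ over all mergers is at most $2^{k-1}/k$, because
\[
\frac{2^{k_1-1}}{k_1}\cdot\frac{2^{k_2-1}}{k_2}\cdot k_1\le\frac{2^{k_1+k_2-1}}{k_1+k_2}.
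\]
So the product of the link lengths is at most $56^k$. There are at most $4^k$ rooted plane trees with $k$ vertices. The number of polymers of size $k$ containing $p$ is therefore at most
\[
4^k\,56^{(m+1)k}\Bigl(\sum_{q\ne p}|p-q|^{-m-1}\Bigr)^{k-1}\le C^k,
\]
where $|p-q|$ is the distance between centers. Finally, at most $Ck^{3m}$ plaquettes lie within distance $6k^3$ of $p$, which gives~\eqref{eq:r0}.
\end{proof}

\subsection{The polymer expansion}
Put $Z_N(z)=\sum_Pz^P\Phi_N(P)$. When all $z_p$ equal $\eps$, this is the partition function of the model, up to a constant factor.

\begin{proposition}\label{prop:expansion}
For every finite group $G$,
\[
Z_N(z)=\sum_{\mathcal K}\prod_{K\in\mathcal K}z^K\Phi_N(K),
\]
where the sum is over pairwise compatible families of polymers in $B_N$. For $z\in\D_{r_0}(Q)$ the hypothesis of Lemma~\ref{lem:KP} holds with $a(K)=|K|$, and $|\log Z_N(z)|\le|Q|$.
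\end{proposition}

\begin{proof}
Let $P$ have polymers $K_1,\dots,K_r$ with $r\ge2$. By Lemma~\ref{lem:count}, the box $B(K_1)$ is at distance more than $5|K_1|^3$ from $P\setminus K_1$. In particular its sides are shorter than $2N$. Lemma~\ref{lem:split} gives $\Phi_N(P)=\Phi_N(K_1)\Phi_N(P\setminus K_1)$, and the formula follows by induction. The remaining claims follow from~\eqref{eq:Phi} and~\eqref{eq:r0}.
\end{proof}

For $z\in\D_{r_0}(Q)$ in $\Z^m$, define an invariant complex measure of total mass one by
\[
\mu_z=Z(z)^{-1}\sum_Pz^P\nu_P,\qquad Z(z)=\sum_Pz^P\Phi(P).
\]
With $D=\diam Q$, Proposition~\ref{prop:expansion}, Lemma~\ref{lem:moment} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:moments}
\int d|\mu_z|\le C^{|Q|},\qquad \int\|\sigma\|^i\,d|\mu_z|\le C^{|Q|}D^C\kappa^{i/2}\quad(i=1,2).
\end{equation}
Let $F$ be a gauge invariant function of finitely many edges. Applying Lemma~\ref{lem:split} successively to the boxes $B(K_1),\dots,B(K_r)$ of the polymers of $Q$, we obtain
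\begin{equation}\label{eq:product}
\int F\,d\mu_z=\int F(\sigma^1*\dots*\sigma^r)\prod_{j=1}^rd\mu_{z_{K_j}}(\sigma^j).
\end{equation}
Here the product is evaluated from the right, and $\sigma^j$ is inserted using the box $B(K_j)$.

\subsection{The infinite volume limit}

\begin{proposition}\label{prop:limit}
Let $\eps\le\eps_0$, and let $F$ be a gauge invariant function of finitely many edges. Then $\E_N[F]$ converges as $N\to\infty$, uniformly in $\phi$. The limit equals $\lim\int F\,d\mu_{\eps_Q}$ along any sequence of sets $Q$ that increases to the set of all plaquettes.
\end{proposition}

\begin{proof}
Let $Q_0$ be the set of plaquettes in a cube that contains the edges on which $F$ depends. Put $f_N(z)=Z_N(z)^{-1}\sum_Pz^P\int F\,dM_P$. Then $\E_N[F]=\sum_{Q\subset B_N}\Delta_Qf_N(\eps)$. By Proposition~\ref{prop:expansion} and~\eqref{eq:schwarz},
\[
|\Delta_Qf_N(\eps)|\le(C\eps)^{|Q|}\sup|F|.
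\]

Suppose that $Q\cup Q_0$ has at least two polymers, and apply Lemma~\ref{lem:split} to $B(K_1)$. The connected set $Q_0$ lies in a single polymer. If this polymer is not $K_1$, then $F(\sigma*\tau)=F(\tau)$, and on $\D_{r_0}(Q)$ the function $f_N$ does not depend on $z_{K_1}$. If it is $K_1$, then $F(\sigma*\tau)=F(\sigma)$, and $f_N$ does not depend on $z_{K_2}$. In both cases $\Delta_Qf_N=0$.

So only sets $Q$ for which $Q\cup Q_0$ is a polymer contribute, and at most $C^{|Q_0|+k}$ of them have size $k$. For fixed $Q$ and large $N$, we have $f_N(z)=\int F\,d\mu_z$ on $\D_{r_0}(Q)$. The claims follow by dominated convergence.
\end{proof}

\section{The expected value of a Wilson loop}\label{sec:wilson}

Fix a generalized loop $\gamma$ and put $f(z)=\int W_\gamma\,d\mu_z$. A polymer $K$ is \emph{near $\gamma$} if $\dist(K,\gamma)\le2|K|^3$. By~\eqref{eq:r0},
\begin{equation}\label{eq:near}
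\sum_{K\text{ near }\gamma,\ |K|\ge k}t^{|K|}\le\ell\,(t/r_0)^k,\qquad0\le t\le r_0.
\end{equation}
Let $\rho_a$ denote $\rho$ acting on the $a$th factor of a tensor power of its space. Then $W_\gamma=\tr\prod_a\rho_a(\sigma_{\gamma_a})$ is the trace of a single product of unitary matrices.

\subsection{A product bound}
The following estimate takes the place of factorization over polymers.

\begin{proposition}\label{prop:product}
Let $K_1,\dots,K_r$ be the polymers of a set $Q$, and let $\mu_j$ be a linear combination of the measures $\nu_P$ with $P\subset K_j$. Then
\[
\Bigl|\int W_\gamma(\sigma^1*\dots*\sigma^r)\prod_jd\mu_j(\sigma^j)\Bigr|\le\prod_j\Bigl(\Bigl|\int W_\gamma\,d\mu_j\Bigr|+C^{|K_j|}\int\|\sigma\|^2\,d|\mu_j|\Bigr).
\]
If $K_j$ is not near $\gamma$, then the integrand on the left does not depend on $\sigma^j$.
\end{proposition}

We first prove an operator inequality.

\begin{lemma}\label{lem:operator}
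Let $F(\sigma^1,\dots,\sigma^r)=\tr(U_1\cdots U_n)$, where each $U_k$ has the form $\rho_a(\sigma^j_e)$, and let $n_j$ be the number of factors that involve $\sigma^j$. Let $F_j$ be the function of $\sigma^j$ obtained by setting the other fields equal to $\one$. For invariant complex measures $\mu_j$,
\[
\Bigl|\int F\prod_jd\mu_j\Bigr|\le\prod_j\Bigl(\Bigl|\int F_j\,d\mu_j\Bigr|+n_j^2\int\|\sigma\|^2\,d|\mu_j|\Bigr).
\]
\end{lemma}

\begin{proof}
For each $j$, expand every factor involving $\sigma^j$ as $I+(U_k-I)$, and group the terms by the first and last positions at which $U_k-I$ is chosen. By Schur's lemma, the terms with at most one such position integrate to scalars. Let $\alpha_j$ be the sum of these scalars. There remain at most $n_j^2/2$ \emph{pair terms}. In each of them, two of the factors involving $\sigma^j$ are replaced by $U_k-I$, those between them are kept, and the others are deleted.

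Choose a pair term for every $j$ in a set $J$, and delete the factors with $j\notin J$. We claim that the resulting integral is at most $\prod_{j\in J}\int\|\sigma\|^2\,d|\mu_j|$ in modulus. By invariance, it suffices to fix the fields, conjugate them by independent uniform elements $c_j\in G$, and bound the operator norm of the expected product by $\prod_{j\in J}\|\sigma^j\|^2$.

Each factor depends on a single $c_j$. By Schur's lemma, the leftmost and rightmost factors $V$ that depend on $c_j$ satisfy $\E[V^*V]=\E[VV^*]\le\|\sigma^j\|^2I$. The factors between them that depend on $c_j$ are unitary. Apply the factors to a unit vector from right to left, and average over $c_j$ as soon as its leftmost factor has been applied. We follow the $L^2$ norm of the resulting random vector $\xi$.
\begin{itemize}
\item At the rightmost factor, $\xi$ is independent of $c_j$, so the norm is multiplied by at most $\|\sigma^j\|$.
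\item The unitary factors preserve the norm.
\item At the leftmost factor, $|\E_{c_j}[V\xi]|^2\le\|\sigma^j\|^2\,\E_{c_j}|\xi|^2$ by Cauchy--Schwarz.
\end{itemize}
This proves the claim. The left-hand side of the lemma is therefore at most $\prod_j\bigl(|\alpha_j|+\frac12n_j^2\int\|\sigma\|^2d|\mu_j|\bigr)$. The same expansion applied to $F_j$ gives $|\alpha_j-\int F_j\,d\mu_j|\le\frac12n_j^2\int\|\sigma\|^2d|\mu_j|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
Put $D_i=|K_i|^3$, and compute the holonomies in~\eqref{eq:star} along fixed paths of length at most $mD_i$. On an edge of $B(K_i)$, the field $\sigma^i*\tau$ is then a product of one value of $\sigma^i$ and at most $2mD_i$ values of $\tau$ on edges of $B(K_i)$. On other edges it equals $\tau$. So $(\sigma^1*\dots*\sigma^r)_e$ is a fixed word in the edge variables of the fields $\sigma^j$.

Suppose that this word contains letters from $\sigma^j$. Then there is a chain $i_1<\dots<i_q<i_{q+1}=j$, with $q\ge0$, such that $e\subset B(K_{i_1})$, consecutive boxes intersect, and the number of these letters is at most $\prod_{a\le q}2mD_{i_a}$. If $i<i'$ and the two boxes intersect, then
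\[
6D_i<\dist(K_i,K_{i'})\le D_i+D_{i'},
\]
so $D_{i'}>5D_i$. Hence $q\le\log_5D_j$, and $e$ lies within distance $2D_j$ of $K_j$. This proves the last claim. It also shows that the total number of letters from $\sigma^j$ is at most $CD_j^m(2mD_j)^{\log_5D_j}\le C^{|K_j|}$. Now apply Lemma~\ref{lem:operator}, in which $F_j=W_\gamma$.
\end{proof}

\subsection{Removing the first-order terms}
Expanding $W_\gamma$ as in Lemma~\ref{lem:operator} and using Cauchy--Schwarz for the trace, we find
\begin{equation}\label{eq:taylor}
|W_\gamma-1|\le\|\sigma\|,\qquad\Bigl|W_\gamma-1-i\sum_{e\in\gamma}\Im\chi(\sigma_e)\Bigr|\le\|\sigma\|^2.
\end{equation}
The imaginary term need not integrate to zero under $\mu_z$, so we remove it together with the contribution of the stars. Define
\[
b_e(z)=\int\Im\chi(\sigma_e)\,d\mu_z,\qquad b=\sum_{e\in\gamma}b_e,\qquad\theta_e(z)=\int\chi(\sigma_e)\,d\mu_{z_{\hat\partial e}}=1-\frac{z^{\hat\partial e}\,\kappa/2}{1+z^{\hat\partial e}\,\Phi(\hat\partial e)},
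\]
and
\[
h(z)=\sum_{e\in\gamma}\log\theta_e(z)+i\sum_{K\text{ polymer}}\Delta_Kb(z),\qquad\tilde f=e^{-h}f.
\]
Each term of $h$ is attached to a polymer and vanishes unless the support of $z$ contains that polymer. Hence $h(z)=\sum_jh(z_{K_j})$ for $z$ supported in a set with polymers $K_j$. Also, $h(z_K)=0$ if $B(K)$ does not meet $\gamma$.

\begin{lemma}\label{lem:counter}
There is $r_1=r_1(m)\in(0,r_0]$ such that if $z\in\D_{r_1}(Q)$ and $D=\diam Q$, then
\[
|h(z)|\le C|Q|,\qquad|\tilde f(z)-1|\le C^{|Q|}D^C\kappa.
\]
Moreover, $h(\eps_Q)\to\ell\log\theta$ as $Q$ increases to the set of all plaquettes.
\end{lemma}

\begin{proof}
For a polymer $K$, \eqref{eq:moments} gives $|b|\le C^{|K|}\sqrt\kappa$ on $\D_{r_0}(K)$. By~\eqref{eq:schwarz} we can choose $r_1$ so that $|\Delta_Kb(z)|\le r_0^{|K|}\sqrt\kappa$ on $\D_{r_1}(K)$, and likewise for each $b_e$. Also $|\log\theta_e|\le\kappa$, and $\theta_e\ne1$ for at most $4|Q|$ edges. By~\eqref{eq:r0}, we get $|h|\le C|Q|\sqrt\kappa$.

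Write $O^*(\kappa)$ for a quantity bounded by $C^{|Q|}D^C\kappa$, and let $\emptyset\ne S\subset Q$. By~\eqref{eq:taylor} and~\eqref{eq:moments},
\[
\Delta_Sf=i\Delta_Sb+O^*(\kappa).
\]
If $S$ has polymers $K_1,\dots,K_r$ with $r\ge2$, we use another bound. By~\eqref{eq:product}, $\Delta_Sf$ is the integral in Proposition~\ref{prop:product} with $\mu_j=\Delta_{K_j}\mu_z$. These measures have total mass zero, so $|\int W_\gamma\,d\mu_j|\le\int\|\sigma\|\,d|\mu_j|$. Thus
\[
|\Delta_Sf|\le\prod_jC^{|K_j|}\sqrt\kappa=O^*(\kappa).
\]
Summing over $S$ gives $f=1+h+O^*(\kappa)$. Since $|e^h-1-h|\le|h|^2e^{|h|}=O^*(\kappa)$, the bound on $\tilde f$ follows.

Finally, $\theta_e(\eps_Q)=\theta$ once $Q\supset\hat\partial e$. The series $\sum_K\Delta_Kb_e(\eps)$ converges absolutely, because only polymers with $e\subset B(K)$ contribute. Reflection in the hyperplane that bisects $e$ permutes the polymers and replaces $\sigma_e$ by its inverse, which changes the sign of $\Im\chi(\sigma_e)$. So the series sums to zero.
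\end{proof}

Call a polymer \emph{inert} if it contains no non-empty closed set except possibly one star. By Lemma~\ref{lem:small}, every polymer of size less than $2s-2$ is inert. If $m\ge4$, so is every polymer of size $2s-2$ that is not a dimer.

\begin{proposition}\label{prop:terms}
If $Q$ has polymers $K_1,\dots,K_r$, then
\begin{equation}\label{eq:terms}
|\Delta_Q\tilde f(\eps)|\le\prod_{j=1}^r\kappa\,(C\eps)^{|K_j|}.
\end{equation}
On $\D_{r_1}(Q)$, the function $\tilde f$ does not depend on $z_K$ if $K$ is a polymer of $Q$ that is not near $\gamma$, or if $K$ is an inert polymer of $Q$ of the smallest size. In these cases $\Delta_Q\tilde f=0$.
\end{proposition}

\begin{proof}
Put $\tilde\mu_z=e^{-h(z)}\mu_z$. By~\eqref{eq:product} and the additivity of $h$, the term $\Delta_Q\tilde f(\eps)$ is the integral in Proposition~\ref{prop:product} with $\mu_j=\Delta_{K_j}\tilde\mu(\eps)$. The $j$th factor of the bound given there is a seminorm $\mathcal N$ of $\mu_j$. Lemma~\ref{lem:counter} and~\eqref{eq:moments} give $\mathcal N(\tilde\mu_z-\delta_\one)\le C^{|K_j|}\kappa$ on $\D_{r_1}(K_j)$. Since $\Delta_{K_j}$ annihilates constants, \eqref{eq:schwarz} yields~\eqref{eq:terms}.

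If $K$ is not near $\gamma$, then $h(z_K)=0$, and Proposition~\ref{prop:product} shows that $f$ does not depend on $z_K$.

If $K$ is inert and of the smallest size, list it first. Then $\sigma^1$ is trivial except possibly on one fixed edge $e$, and the law of $\sigma^1_e$ is symmetric under inversion. Thus $b=0$ on $\D_{r_1}(K)$, and $e^{h(z_K)}$ equals $\theta_e(z_K)$ if $\gamma$ uses $e$, and $1$ otherwise. Since $\gamma$ uses $e$ at most once, Schur's lemma gives
\[
\int W_\gamma(\sigma^1*\tau)\,d\mu_{z_K}(\sigma^1)=e^{h(z_K)}W_\gamma(\tau).
\]
This factor cancels in $\tilde f$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:terms}, $\Delta_Q\tilde f(\eps)$ vanishes unless all polymers of $Q$ are near $\gamma$ and have size at least $2s-2$. By~\eqref{eq:terms}, \eqref{eq:near} and~\eqref{eq:kappa},
\[
\sum_{Q\ne\emptyset}|\Delta_Q\tilde f(\eps)|\le\exp\bigl(C\ell\kappa\eps^{2s-2}\bigr)-1\le\exp\bigl(C\eps^{s-2}\ell(1-\theta)\bigr)-1.
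\]
Proposition~\ref{prop:limit} and Lemma~\ref{lem:counter} show that
\begin{equation}\label{eq:series}
\theta^{-\ell}\langle W_\gamma\rangle=1+\sum_{Q\ne\emptyset}\Delta_Q\tilde f(\eps),
\end{equation}
and~\eqref{eq:main} follows. Put $x=\ell(1-\theta)$. For small $\eps_0$, \eqref{eq:main} gives $|\langle W_\gamma\rangle-\theta^\ell|\le C\eps^{s-2}xe^{-x/2}$. Also $|\theta^\ell-e^{-x}|\le C(1-\theta)xe^{-x}\le C\eps^s$. This proves~\eqref{eq:additive}.
\end{proof}

\subsection{The perimeter law}
In this subsection, constants may also depend on $A$ when $\gamma$ is assumed to be $A$-regular. The main step is to show that $f$ has no zeros.

\begin{proposition}\label{prop:nonzero}
Under either hypothesis of Theorem~\ref{thm:perimeter}, there is a constant $r_2\in(0,r_1]$ with the following properties. On each $\D_{r_2}(Q)$, the function $f$ has a holomorphic logarithm with $\log f(0)=0$ and $|\log f|\le C(\diam Q)^m$. At most $\ell C^k$ sets $Q$ of size $k$ have $\Delta_Q\log f\not\equiv0$, and all of them have diameter at most $Ck^3$.
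\end{proposition}

\begin{proof}
If $\rho$ is one-dimensional, then $W_\gamma(\sigma*\tau)=W_\gamma(\sigma)W_\gamma(\tau)$. So $Zf$ has the expansion of Proposition~\ref{prop:expansion}, with $\int W_\gamma\,d\nu_K$ in place of $\Phi(K)$. Hence $|\log f|\le2|Q|$, and $\log f$ is additive over polymers. It follows that $\Delta_Q\log f$ vanishes unless $Q$ is a polymer near $\gamma$, and Lemma~\ref{lem:count} completes the proof in this case.

Now let $\gamma$ be $A$-regular. We proceed in three steps.

\smallskip\noindent\textbf{Step 1: blocks and clusters.}
The relation $\dist(B(S),B(S'))\ge2$ passes to subsets. As for polymers, each $Q$ therefore has a unique finest partition whose parts are pairwise in this relation. We call these parts the \emph{blocks} of $Q$. The merging argument of Lemma~\ref{lem:count} gives $\diam S+1\le2|S|$ for each block $S$.

Say that two blocks are \emph{linked} if $\dist(B(S),B(S'))\le2A(|S|+|S'|)$. A \emph{cluster} is a non-empty set whose blocks form a connected graph under linking. A cluster $Q$ has diameter at most $6A|Q|$. Two clusters are \emph{separated} if no block of one is linked to a block of the other. Taking unions gives a bijection from families of pairwise separated clusters to sets of plaquettes.

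\smallskip\noindent\textbf{Step 2: $f$ is multiplicative over separated clusters.}
By Lemma~\ref{lem:split}, formula~\eqref{eq:product} also holds with blocks in place of polymers. The boxes are now disjoint, so the fields $\sigma^j$ have disjoint supports and $*$ is the edgewise product.

Place the vertices of $\gamma$ on a circle in their cyclic order. To each block, associate the convex hull of those vertices that lie in its box. Blocks with no such vertex do not affect $f$. If two hulls intersect, then $\gamma$ visits the two boxes alternately, and property (ii) of regularity shows that the blocks are linked. Group the blocks into \emph{classes} according to the connected components of the union of the hulls. Each class lies in one cluster.

Distinct components are disjoint connected subsets of the disc, so the classes form a non-crossing partition of their vertices. Hence, if there are several classes, the vertices of one of them lie on an arc of $\gamma$ that avoids all the others. The holonomy along this arc depends only on the fields of that class, and the holonomy along the rest of $\gamma$ does not depend on them. By Schur's lemma, integrating out these fields produces the scalar $f(z_S)$, where $S$ is the union of the class. By induction, $f$ is multiplicative over classes. The same applies within each cluster, so $f$ is multiplicative over clusters.

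\smallskip\noindent\textbf{Step 3: convergence.}
By Step 2, $f(z)=\sum_Q\Delta_Qf(z)$ is the partition function of pairwise separated clusters with weights $\Delta_Qf(z)$. On $\D_{r_2}$ these weights are at most $(Cr_2)^{|Q|}$ in modulus, by~\eqref{eq:moments} and~\eqref{eq:schwarz}. Call a cluster $Q$ \emph{relevant} if $B(Q)$ meets $\gamma$ and all polymers of $Q$ are near $\gamma$. For any other cluster, $f$ is independent of some variable on $\D_{r_2}(Q)$, so the weight is zero.

Fix a vertex $x$ of $\gamma$, and consider the relevant clusters of size $k$ whose box contains $x$. For each polymer $K$ of such a cluster, a vertex of $\gamma$ closest to $K$ lies within distance $2|K|^3$ of $K$ and within distance $12Ak$ of $x$. By property (i), there are at most $24A^2k$ vertices of $\gamma$ in the latter range. By~\eqref{eq:r0}, the number of these clusters is at most
\[
r_0^{-k}\exp(24A^2k)\le C^k.
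\]

If a relevant cluster of size $k$ is not separated from a cluster $Q$, then its box contains a vertex of $\gamma$ within distance $C(|Q|+k)$ of a fixed point of $Q$. By (i), there are at most $C|Q|k$ such vertices. So Lemma~\ref{lem:KP} applies with $a(Q)=|Q|$ if $r_2$ is small. On $\D_{r_2}(Q)$ it bounds $|\log f|$ by the number of vertices of $\gamma$ in $B(Q)$, which is at most $C(\diam Q)^m$. Finally, $\log f$ is additive over separated clusters, so $\Delta_Q\log f$ vanishes unless $Q$ is a relevant cluster.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perimeter}]
Put $L=\log f-h$, so that $e^L=\tilde f$ and $L(0)=0$. Let $D=\diam Q$, and let $M=C^{|Q|}D^C\kappa$ be the bound of Lemma~\ref{lem:counter}. If $M\le1/2$, then $L$ is the principal logarithm of $\tilde f$ on $\D_{r_2}(Q)$, and $|L|\le2M$. Otherwise $|L|\le CD^m\le2CD^mM$. In both cases, \eqref{eq:schwarz} gives
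\[
|\Delta_QL(\eps)|\le\kappa D^C(C\eps)^{|Q|}.
\]
If $|Q|<2s-2$, then $\tilde f=1$ on $\D_{r_2}(Q)$ by Proposition~\ref{prop:terms}, so $\Delta_QL=0$. Also, $\Delta_Qh$ vanishes unless $Q$ is a polymer near $\gamma$. Together with Proposition~\ref{prop:nonzero}, this gives
\[
\sum_Q|\Delta_QL(\eps)|\le C\ell\kappa\eps^{2s-2}\le C\eps^{s-2}\ell(1-\theta).
\]
By Proposition~\ref{prop:limit} and Lemma~\ref{lem:counter}, $\log f(\eps_Q)$ converges to $\ell\log\theta+\sum_Q\Delta_QL(\eps)$, which is a logarithm of $\langle W_\gamma\rangle$. Since $\log\theta=-(1-\theta)(1+O(\eps^s))$, the estimate follows.

If $G$ is abelian, then inverting all edge variables shows that $f(t\eps_Q)$ is real for $0\le t\le1$. If $\gamma$ is a rectangle, the same holds when $Q$ is invariant under a reflection that reverses $\gamma$. Since $f$ has no zeros on this segment, $\log f(\eps_Q)$ is real.
\end{proof}

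\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $K$ be a dimer. It contains no star and no smaller non-empty closed set, and $\nu_K$ is symmetric under inversion of the edge variables. So $h=0$ on $\D_{r_1}(K)$, and $\Delta_K\tilde\mu(\eps)=\mu_K-\delta_\one$. Here $\mu_K$ is the probability measure that puts a common value $g$ on the two edges of $K$, with probability proportional to $\phi(g)^{2s-2}$. Compatible dimers have disjoint boxes. By~\eqref{eq:series}, Proposition~\ref{prop:terms} and~\eqref{eq:near}, if $\ell\kappa\eps^{2s-2}$ is bounded, then
\begin{equation}\label{eq:dimers}
\theta^{-\ell}\langle W_\gamma\rangle=\sum_{\mathcal K}\int W_\gamma\Bigl(\prod_{K\in\mathcal K}\sigma^K\Bigr)\prod_{K\in\mathcal K}d(\mu_K-\delta_\one)(\sigma^K)+O(\ell\kappa\eps^{2s-1}).
\end{equation}
The sum is over pairwise compatible families of dimers that each have an edge on $\gamma$, and fields are multiplied edgewise.

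\smallskip\noindent(a)
Here $\ell(1-\theta)=1+O(\eps^s)$, so $\ell\kappa\eps^{2s-2}=O(\eps^{s-2})$. The error in~\eqref{eq:dimers} is $O(\eps^{s-1})$. By~\eqref{eq:terms}, the families with two or more dimers contribute $O(\eps^{2s-4})$.

Every edge belongs to $3s$ dimers. The four dimers at the corners have both edges on $\gamma$. They contribute zero, since their holonomy along $\gamma$ is trivial. Each of the other $3s\ell-8$ dimers contributes $\theta'-1$. Thus
\[
\theta^{-\ell}\langle W_\gamma\rangle=1-(3s\ell-8)(1-\theta')+O(\eps^{s-1}).
\]
Both $\theta^\ell$ and $e^{-\ell(1-\theta)}$ equal $e^{-1}+O(\eps^s)$, and they differ by $O(\eps^s)$. Since $1-\theta'\le2\eps^{s-2}(1-\theta)$, the claim follows.

\smallskip\noindent(b)
Put $v=e^{-2\beta(2s-2)}$, and let $\mathbf e_1,\dots,\mathbf e_m$ be the unit vectors. Take a square of perimeter $T=v^{-1}+O(1)$ in the $(\mathbf e_1,\mathbf e_2)$-plane and its translate by $\mathbf e_3$, with the same orientation. Remove an edge $xy$ from the first square and its translate $x'y'$ from the second. Reconnect the two strands by the paths
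\[
x,\ x+\mathbf e_4,\ y+\mathbf e_4,\ y'+\mathbf e_4,\ y'\qquad\text{and}\qquad x',\ x'-\mathbf e_4,\ y'-\mathbf e_4,\ y-\mathbf e_4,\ y.
\]
The result is a self-avoiding loop $\gamma$ that winds twice around the square.

Let $\beta\to\infty$. There are $O(1/v)$ dimers in~\eqref{eq:dimers}, each is incompatible with $O(1)$ others, and each measure $\mu_K-\delta_\one$ has total variation $O(v)$. At a cost $O(v)$, we may therefore discard the $O(1)$ dimers close to the corners and the junction, and then drop the compatibility condition, multiplying the fields in a fixed order. The sum becomes $\E[\chi(aa')]$, where $a$ and $a'$ are the holonomies along the two strands and the dimer fields are independent with laws $\mu_K$.

Let $\mathsf F$ be the flip on $\mathbb C^2\otimes\mathbb C^2$, and let $\mathrm{Tr}$ be the ordinary trace. Then $\chi(aa')=\frac12\mathrm{Tr}[\mathsf F(\rho(a)\otimes\rho(a'))]$. At all but $O(1)$ of the $T$ positions along the strands, one dimer has an edge on both strands, and $2(3s-1)$ dimers have an edge on just one. Under $\mu_K$, each of the six elements $g\ne\pm1$ has probability $v+o(v)$, and $-1$ has probability $o(v)$. The six matrices $\rho(g)$ are $\pm i$ times the Pauli matrices, so
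\[
\sum_{g\ne\pm1}(I-\rho(g))=6I,\qquad\sum_{g\ne\pm1}\bigl(I-\rho(g)\otimes\rho(g)\bigr)=4I+4\mathsf F.
\]
Each such position thus contributes a factor $I-v\bigl(12(3s-1)I+4I+4\mathsf F\bigr)+o(v)$ to $\E[\rho(a)\otimes\rho(a')]$. The eigenvalues of $\mathsf F$ are $1,1,1,-1$. Therefore
\[
\theta^{-\ell}\langle W_\gamma\rangle\longrightarrow\tfrac12e^{-12(3s-1)}\bigl(3e^{-8}-1\bigr)<0.
\]

Now fix a large $\beta$ and this loop, and let the coupling increase from $\beta$ to $\infty$. The expectation is real because $\chi$ is real. It is continuous by Proposition~\ref{prop:limit}, and it tends to $1$ by Theorem~\ref{thm:main}. So it vanishes at some larger coupling.
\end{proof}

\subsection{Cyclic groups}

\begin{proof}[Proof of Corollary~\ref{cor:Zn}]
After an automorphism of $\Z_n$, we may assume that $\rho(k)=e^{2\pi ik/n}$. For $1\le k\le n/2$,
\[
k\le\frac{1-\cos(2\pi k/n)}{1-\cos(2\pi/n)}\le k^2.
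\]
Hence $\phi(\pm1)=\lambda^2$ and $\phi(\pm k)\le\lambda^{2k}$, and so $\eps\le2\lambda^2/(1-\lambda^2)$. For $\lambda\le1/2$ we also get $(1-\theta')/(1-\theta)=\lambda^8(1+O(\lambda^2))$, uniformly in $n$.

If $\lambda$ is below a suitable absolute constant, all claims now follow from Theorems~\ref{thm:main}, \ref{thm:perimeter} and~\ref{thm:sharp}(a) with $s=6$. This is the case when $\beta\ge Cn^2$, since $1-\cos(2\pi/n)\ge8/n^2$. For larger $\lambda$, the limit $\langle W_\gamma\rangle$ exists by Ginibre's inequality \cite[Section~4]{FLV}, and the first bound holds because its left-hand side is at most $2$.
\end{proof}

\end{document}
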